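# Provably Convergent Optimization of Gutzwiller Projected States for Fermi-Hubbard Simulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutzwiller projected thermal states offer a simple language for interpreting quantum gas microscope data on the doped Fermi-Hubbard model. Recent Monte Carlo fits of such resonating valence bond (RVB) states describe much of these data. However, they do not always converge, they do not recover the parameters of synthetic data, and they miss the ferromagnetic correlations of the particle doped triangular lattice. Here we address these problems analytically. We prove that fitting one-body correlations is a strongly convex problem for every number-conserving mean field Hamiltonian, at any nonzero temperature and doping, with sharp constants independent of system size. Gradient descent therefore recovers the full mean field Hamiltonian, in units of temperature, from any starting point. For staggered flux states we give a second globally convergent scheme that needs only snapshots. We also derive exact inequalities that limit the correlations of projected states, and construct a solvable extension of the ansatz. On the triangular lattice at high temperature, the extension reproduces the spin correlations of the $t$-$J$ model at all distances, together with the nearest-neighbor dopant-dopant and dopant-spin-spin correlations. This includes a ferromagnetic regime where the original ansatz provably fails.

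## I. Introduction

The motion of dopants through an antiferromagnet is a central problem of correlated electron physics, and cold atom experiments now resolve it site by site [1–3]. A compact candidate description is Anderson's RVB picture [4], in which double occupancies are projected out of a free fermion state [5].

Reinmoser *et al.* [6] turned this picture into a tool for data analysis. They fit the flux and temperature of a projected thermal state to measured correlations by Monte Carlo gradient descent, and find good agreement on square and triangular lattices. They also report three limitations. Some runs do not converge. The parameters of data generated by the ansatz itself are not recovered. Finally, the fits miss the sign change of the nearest-neighbor spin correlation on the particle doped triangular lattice. Ancilla wavefunctions [7] provide richer trial states, but have likewise been compared with experiment numerically.

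Several rigorous results are close to this problem. Petrica [8] proved a Lee-Yang theorem and the absence of spin order for *partial* Gutzwiller projection, with bounds that diverge at full projection. A theorem of Chen and Liu [9] yields a randomized algorithm for the normalization of projected states, with cost polynomial in the system size. Strong convexity underlies the learning of Gibbs states with known local interaction terms [10], but a projected thermal state is not given in that form.

Our main result is that the RVB fit can be made convex (Theorems 2 and 3). As a function of the single-particle Boltzmann matrix, the normalization of the fully projected state is log-concave, and its logarithmic gradient is the physical one-body correlation matrix. To our knowledge, this structure has not been noted before. The mathematical tools come from the theory of stable and hyperbolic polynomials [11–14], and we credit them where they enter.

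In Sec. II we define the trial states and replace Monte Carlo sampling by a series that converges at every nonzero temperature. Section III presents the convex optimization, and Sec. IV proves parameter recovery from snapshots. We treat dopant correlations, as measured on the square lattice, in Sec. V, and kinetic ferromagnetism on the triangular lattice in Sec. VI. Section VII states the limits of the results. No numerical calculations are used.

## II. Model and Trial States

At strong coupling, and neglecting three-site terms, the Fermi-Hubbard model reduces to

$$
\hat{\mathcal H}_{tJ}=\kappa t\sum_{\langle ij\rangle,\sigma}\big(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\mathrm{h.c.}\big)+J\sum_{\langle ij\rangle}\Big(\hat{\mathbf S}_i\cdot\hat{\mathbf S}_j-\frac{\hat n_i\hat n_j}{4}\Big). \tag{1}
$$

Here $\tilde c=\hat{\mathcal P}\hat c\hat{\mathcal P}$, and $\hat{\mathcal P}$ removes double occupancies. We take $t>0$. Hole doping corresponds to $\kappa=-1$, and particle doping to $\kappa=+1$ after a particle-hole transformation. The dopant operator is $\hat D_i=1-\hat n_i$, and we write $\delta_i=\langle\hat D_i\rangle$ and $\delta_{ij}=\langle\hat D_i\hat D_j\rangle$.

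The lattice has $V$ sites and $2V$ modes $a=(i,\sigma)$. For a matrix $M$ on the modes, $M_{ij}$ is a $2\times2$ spin block, $M_S$ is the principal submatrix on a set $S$ of modes, and $\operatorname{Re}M=(M+M^\dagger)/2$.

A mean field Hamiltonian $\sum H_{ab}\hat c^\dagger_a\hat c_b$ and a fugacity $e^\nu$ define the Boltzmann matrix $L=e^K$, with $K=\nu-\beta_{\rm MF}H$. The trial state is

$$
\hat\rho_L=\frac{\hat{\mathcal P}\,\hat\Gamma(L)\,\hat{\mathcal P}}{Z(L)},\qquad \hat\Gamma(L)=\exp\sum_{ab}K_{ab}\hat c_a^\dagger\hat c_b . \tag{2}
$$

The matrix elements of $\hat\Gamma(L)$ are the minors of $L$, which defines it for any complex $L$. The staggered flux and Néel states of Ref. [6] have

$$
K_\sigma=\nu+xA(\phi)+\sigma b\,\Xi,\qquad x=J_{\rm MF}/T_{\rm MF},\quad b=h/T_{\rm MF}. \tag{3}
$$

Here $\Xi$ is the diagonal matrix of sublattice signs. The nearest-neighbor hopping matrix $A(\phi)$ has phases $\pm\phi/4$ that alternate along rows and columns and give flux $\pm\phi$ per square. The triangular lattice has $b=0$ and additional diagonal bonds, which split each square into triangles of flux $0$ and $\pm\phi$. For these states we use tori of even side length.

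A snapshot is a set $S$ with at most one mode per site, and its probability is $\det L_S/Z(L)$. Let $Z_N$ be the $N$-particle part of $Z$, and let $Y=Z_V$ be the normalization at half-filling. Expanding each minor in the added diagonal gives

$$
Y(L+z/2)=\sum_N z^{V-N}Z_N(L),\qquad\text{so that}\qquad Z(L)=Y(L+\tfrac12). \tag{4}
$$

One homogeneous polynomial thus controls all dopings. Its basic property is a version of the stability of mixed determinants and mixed characteristic polynomials [11].

**Lemma 1.** *If $\operatorname{Re}M\ge m>0$, then $Y(M)\neq0$. If moreover $E$ has rank at most $k$, then*

$$
\frac{Y(M+sE)}{Y(M)}=\prod_{l=1}^k(1+s\,e_l),\qquad |e_l|\le\|E\|/m. \tag{5}
$$

*Proof.* Let $\Pi_i$ project onto the modes of site $i$, and put $f(z)=\det(M+\sum_i z_i\Pi_i)$. A matrix with positive definite real part is invertible, so $f$ has no zeros when all $\operatorname{Re}z_i>-m$.

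We show the same for $\partial_1\cdots\partial_jf$ by induction on $j$, for all $V$ at once. The polynomial $\partial_1\cdots\partial_{j-1}f$ is quadratic in $z_j$. Its leading coefficient is the same expression with site $j$ deleted, and is therefore nonzero. Both roots lie in $\operatorname{Re}z_j\le-m$. So does their mean, which is the root of the derivative.

Since $Y(M)=\partial_1\cdots\partial_Vf(0)$, the first claim follows. The left side of Eq. (5) has degree at most $k$ and no zeros for $|s|<m/\|E\|$, which gives the second. ∎

Every snapshot observable is a combination of products $\hat n_X=\prod_{a\in X}\hat n_a$. Let $\Pi_X$ project onto the modes in $X$. Replacing $L$ by $L+s\Pi_XL$ multiplies the normalization by $\langle\prod_{a\in X}(1+s\hat n_a)\rangle$. The top coefficient in Eq. (5) then gives

$$
|\langle\hat n_X\rangle|\le(\|L\|/m)^{|X|}\qquad\text{for complex }L\text{ with }\operatorname{Re}L\ge m, \tag{6}
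$$

with doping as well as at half-filling. We combine this bound with the interpolation method [15] and the standard route from analyticity to clustering [16].

**Theorem 1.** *Let $H$ be a hopping matrix on a graph of bounded degree, with on-site terms allowed and $\|H\|\le W$. Put $w=\tanh(\beta_{\rm MF}W/2)$. For all $T_{\rm MF}>0$, for every $\nu$ and at half-filling,*

$$
\langle\hat n_X\rangle=\sum_{k\ge0}a_kw^k,\qquad |a_k|\le e\,(2k+1)^{2|X|}. \tag{7}
$$

*Sets $X,X'$ at graph distance $r\ge1$ obey*

$$
|\langle\hat n_X\hat n_{X'}\rangle_{\rm C}|\le2e\sum_{k\ge r}(2k+1)^{2|X|+2|X'|}\,w^k . \tag{8}
$$

*At fixed $w$ and $|X|$, the value $\langle\hat n_X\rangle$ can be computed deterministically to accuracy $\epsilon$ in $\mathrm{poly}(1/\epsilon)$ arithmetic operations, independently of $V$.*

*Proof.* For complex $|w|<1$, the matrix $e^{-\nu}L$ is normal, with eigenvalues $[(1+w)/(1-w)]^u$ and $u\in[-1,1]$. Each eigenvalue is analytic in $w$, has positive real part, and equals $1$ at $w=0$. By the Schwarz lemma its modulus is at most $q=(1+|w|)/(1-|w|)$ and its real part is at least $1/q$. Hence $\langle\hat n_X\rangle$ is analytic in the unit disc and bounded by $q^{2|X|}$. Cauchy's estimate on $|w|=k/(k+1)$ gives Eq. (7).

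Now give each bond and each on-site term of $H$ its own coupling constant. When only some couplings are nonzero, the weights $\det L_S$ factorize over the connected components. A monomial in the couplings therefore occurs in $\langle\hat n_X\rangle$ only if every component of its support touches $X$. It occurs in the connected correlator only if its support links $X$ to $X'$, which requires degree at least $r$. The same Cauchy estimate gives Eq. (8).

At order $k$ there are $e^{O(k)}$ allowed supports. Each is evaluated in $e^{O(k)}$ operations, by inclusion-exclusion and a sum over configurations of at most $2k+|X|$ sites. Orders $k=O(\log1/\epsilon)$ suffice. ∎

In particular, full projection creates no long-range order in snapshot observables at any $T_{\rm MF}>0$, in any dimension.

Monte Carlo studies usually fix $N_\uparrow=N_\downarrow=N/2$ rather than $\nu$. For the states (3) this does not affect local correlations as $V\to\infty$, by the following argument.

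By Lemma 1 and homogeneity, the polynomial (4) has only real roots for Hermitian $L$. The particle number is thus a sum of independent Bernoulli variables. By the Gauss-Lucas theorem applied to Eq. (4), $Z_N(L)\ne0$ whenever $\operatorname{Re}L>0$. Applying this to $z^{1/2}L_\uparrow\oplus z^{-1/2}L_\downarrow$ shows that $N_\uparrow$, given $N$, is such a sum too. Its mean is $N/2$ by symmetry.

An integer mean of such a sum is a mode [17]. If $\nu$ is chosen to give mean particle number $N$, the balanced sector therefore has probability at least $(V+1)^{-2}$. By Eq. (8), the translation average of a local snapshot observable has sixth central moment $O(V^{-3})$. Conditioning on the sector shifts its mean by at most $O(V^{-1/6})$.

## III. Optimization Method

We use $L$, rather than $H$, as the variational parameter. The Laplace expansion of minors gives $\partial\hat\Gamma/\partial L_{ab}=\hat c_a^\dagger\hat\Gamma\hat c_b$. Adding a particle cannot remove a double occupancy, so $\hat{\mathcal P}\hat c_a^\dagger=\tilde c_a^\dagger\hat{\mathcal P}$. Taking the trace yields the exact identity

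$$
\frac{\partial\ln Z}{\partial L_{ab}}=\langle\tilde c_b\tilde c_a^\dagger\rangle\equiv G_{ba}. \tag{9}
$$

The diagonal blocks are $G_{ii}=\delta_i\mathbb 1$. The other blocks contain bond kinetic energies and currents, which can be read out with optical superlattices [18].

Let $G^{\rm ref}$ be this matrix for any reference state without double occupancies. We define the objective function

$$
\mathcal F(L)=\operatorname{Tr}(G^{\rm ref}L)-\ln Z(L). \tag{10}
$$

A snapshot contains at most one mode of site $i$, and $\det L_S$ is affine in the corresponding diagonal entry with a coefficient independent of its spin. Hence $Z$ and $\mathcal F$ depend on $L_{ii}$ only through its trace. We accordingly use the coordinates $\theta(L)=(\operatorname{tr}L_{ii};\,L_{ij},\,i\ne j)$, with Euclidean norm

$$
|\theta(E)|^2=\sum_i(\operatorname{tr}E_{ii})^2+\sum_{i\ne j}\|E_{ij}\|_F^2 .
$$

In these coordinates $\nabla\mathcal F=(\delta_i^{\rm ref}-\delta_i;\,G_{ij}^{\rm ref}-G_{ij})$ is the mismatch between data and model.

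**Theorem 2.** *Let $0\le\lambda_-\le L\le\lambda_+$. For every Hermitian $E$,*

$$
\frac{|\theta(E)|^2}{(1+2\lambda_+)^2}\le-\partial_s^2\ln Z(L+sE)\Big|_{s=0}\le\frac{|\theta(E)|^2}{(1+2\lambda_-)^2}. \tag{11}
$$

*The lower bound is attained at $L=\lambda_+\mathbb 1$ and the upper bound at $L=\lambda_-\mathbb 1$.*

No locality or symmetry of $L$ is assumed. The monotonicity step below is a special case of a theorem of Güler [13], and we include its short proof.

*Proof.* For Hermitian $M$, the polynomial $s\mapsto Y(M+s\mathbb 1)$ has only real roots, so $Y$ is hyperbolic. By Gårding's theorem [12], the component $\mathcal K$ of $\{Y\ne0\}$ containing $\mathbb 1$ is an open convex cone. By Lemma 1 it contains all positive definite matrices.

Fix a unit vector $v$, and let $M>0$. Minors are affine under rank-one changes, so

$$
Y(M-svv^\dagger)=Y(M)\,[1-s\,g(M)],\qquad g=\partial_{vv^\dagger}\ln Y .
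$$

Convexity of $\mathcal K$ gives

$$
1/g(M)=\sup\{s:\ M-svv^\dagger\in\mathcal K\}.
$$

The right side is positive, concave in $M$, and increasing in $M$. It is finite because it equals $2m$ at $M=m\mathbb 1$. Thus $g$ is convex, which means $\partial_{vv^\dagger}\partial_E^2\ln Y\ge0$. Every positive semidefinite matrix is a nonnegative combination of terms $vv^\dagger$. Therefore $-\partial_E^2\ln Y(M)$ does not increase when $M$ increases.

It remains to evaluate this quantity at $M=m\mathbb 1$. Summing the minors over the $2^V$ spin configurations gives

$$
\frac{Y(m\mathbb 1+sE)}{(2m)^V}=1+\frac{s\operatorname{Tr}E}{2m}+\frac{s^2}{8m^2}\sum_{i\ne j}\big(\operatorname{tr}E_{ii}\operatorname{tr}E_{jj}-\|E_{ij}\|_F^2\big)+O(s^3).
$$

Hence $-\partial_E^2\ln Y=|\theta(E)|^2/(2m)^2$. Comparing $M=L+\frac12$ with $m=\lambda_\pm+\frac12$ proves Eq. (11). ∎

**Theorem 3.** *Let $\mathcal C$ be a closed convex set of matrices with $0\le L\le\lambda$, and put $\alpha=(1+2\lambda)^{-2}$.*

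*(i) For any $G^{\rm ref}$, the function $\mathcal F$ has a unique minimizer $\theta_*$ in $\theta(\mathcal C)$. Iterate $\theta\mapsto\theta-\nabla\mathcal F$, followed by Euclidean projection onto $\theta(\mathcal C)$. If each gradient has error at most $\epsilon$, then from any start in $\theta(\mathcal C)$,*

$$
|\theta_k-\theta_*|\le(1-\alpha)^k|\theta_0-\theta_*|+\epsilon/\alpha . \tag{12}
$$

*(ii) If the reference state is $\hat\rho_L$ with $L\in\mathcal C$, then $\theta_*=\theta(L)$. The remaining on-site entries follow from the measured blocks $(N_i)_{\sigma\sigma'}=\langle\hat c^\dagger_{i\sigma'}\hat c_{i\sigma}\rangle$ as*

$$
L_{ii}=\frac1{\delta_i}\Big(N_i-\sum_{j\ne i}L_{ij}G_{ji}\Big). \tag{13}
$$

*The one-body correlations of a doped projected thermal state thus determine $K=\ln L$ uniquely.*

*Proof.* By Theorem 2 the Hessian of $\mathcal F$ has its spectrum in $[\alpha,1]$. The minimizer is therefore unique, and a gradient step contracts distances by $1-\alpha$. Projection onto a convex set does not increase distances, and $\theta_*$ is a fixed point. Summing the errors as a geometric series gives Eq. (12).

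In case (ii) the gradient vanishes at $\theta(L)$. For Eq. (13), let $E$ be supported on site $i$. Then $\hat\Gamma(L+sEL)=\hat\Gamma(\mathbb 1+sE)\hat\Gamma(L)$, and the first factor commutes with $\hat{\mathcal P}$. Differentiating the trace and using Eq. (9) gives $N_i=(LG)_{ii}$. Finally $\delta_i>0$, because the empty configuration has nonzero weight. ∎

The convergence rate does not depend on $V$, even when all $O(V^2)$ entries of $L$ are optimized. If $\mathcal C$ consists of finite-range matrices, only $O(V)$ entries of $G$ are needed. With $N_s$ shots per entry, the root-mean-square error per component of $\theta$ is then $O(\alpha^{-1}N_s^{-1/2})$.

The gradients can be computed in randomized polynomial time. Chen and Liu [9] give a fully polynomial approximation scheme for $\sum_S\mu(S)\mu'(S^c)$, for computable nonnegative weights with log-concave generating polynomials and at most exponential range. To obtain $Y(M)$, take $\mu(S)=\det M_S$ and let $\mu'$ indicate one mode per site. Both generating polynomials are real stable, hence log-concave. The entries of $G$ follow by polarization from $v^\dagger Gv=Y(M+vv^\dagger)/Y(M)-1$, with $M=L+\frac12$.

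## IV. Benchmarks

The first benchmark of Ref. [6] asks whether the parameters can be recovered from data generated by the ansatz. Theorem 3 answers this at nonzero doping when one-body correlations are available. We now use snapshots alone, and include the half-filled square lattice.

Convexity in $L$ cannot help here. Snapshot probabilities are invariant under site-dependent sign changes of $L$, and averaging over these signs removes all hopping. A convex objective with this invariance always has an uncorrelated minimizer. We construct a contraction instead.

Let $\xi=(\nu,b,x,\cos\phi)$ range over a compact box $\Theta$ with $x>0$. We consider three settings:

1. the doped square lattice;
2. the half-filled square lattice, where $\nu$ drops out and is set to zero;
3. the doped triangular lattice, where $b=0$.

**Theorem 4.** *In each setting there is a finite window $\Omega$ and a function of the probabilities of the spin-resolved patterns in $\Omega$, both independent of $V$, with the following property. On all sufficiently large tori, the value $F(\xi)$ of this function satisfies*

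$$
\|\partial F/\partial\xi-\mathbb 1\|\le\tfrac12\qquad\text{on }\Theta. \tag{14}
$$

*Let $F^{\rm ref}$ be the same function of the translation-averaged pattern frequencies in $N_s$ independent snapshots taken at $\xi_*\in\Theta$. Iterate $\xi\mapsto\xi+F^{\rm ref}-F(\xi)$, followed by projection onto $\Theta$. Each step at least halves the distance to a unique fixed point $\bar\xi$. With probability at least $1-\gamma$,*

$$
|\bar\xi-\xi_*|\le C/\sqrt{\gamma N_sV}, \tag{15}
$$

*where $C$ depends only on $\Theta$.*

We recover the parameters from moments of $K$, the moments from principal minors of $L$, and the minors from patterns. Learning a matrix from its principal minors is familiar for unprojected determinantal processes [19].

*Proof. Step 1: complex parameters.* Every closed walk carries a phase that is an integer multiple of $\phi$, and $\phi\to-\phi$ transposes $L$. The principal minors are thus even, $2\pi$-periodic entire functions of $\phi$, and hence entire in $\xi$.

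There are constants $\lambda$ and $q<1$ such that $\|\mathbb 1-L^{\pm1}/\lambda\|\le q$ on $\Theta$. Since $K$ is continuous in operator norm uniformly in $V$, this persists, with slightly larger $q<1$, on a fixed complex neighborhood $\mathcal U$ of $\Theta$. There $\operatorname{Re}L^{\pm1}\ge m=(1-q)\lambda$. Principal submatrices and Schur complements inherit this lower bound.

The exponential series shows that the entries of $L^{\pm1}$ decay faster than exponentially with distance. All limits below are uniform on $\mathcal U$ and in $V$.

*Step 2: parameters from moments.* Let $a=(i,\sigma)$ with $i$ on the even sublattice, and put $\mu_k=[(K-\nu)^k]_{aa}$. On the square lattice, $A$ anticommutes with $\Xi$, and 8 of the 36 closed walks of length four encircle a plaquette. Thus

$$
K_{aa}=\nu+\sigma b,\qquad \mu_2=b^2+4x^2,\qquad \mu_4=b^4+8b^2x^2+(28+8\cos\phi)x^4 .
$$

On the triangular lattice, each site touches three triangles of flux $0$ and three of flux $\pm\phi$. Thus

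$$
K_{aa}=\nu,\qquad\mu_2=6x^2,\qquad\mu_3=6(1+\cos\phi)x^3 .
$$

Solving these equations in order gives $\xi$ as an analytic function of the $(K^k)_{aa}$ with $k\le4$, provided $\mathcal U$ is small.

*Step 3: moments from minors.* The series $K=\ln\lambda-\sum_{l\ge1}(\mathbb 1-L/\lambda)^l/l$ converges uniformly. Each $(K^k)_{aa}$ is therefore approximated arbitrarily well by a fixed finite combination of the $(L^l)_{aa}$.

By the decay of the entries, we may replace $L$ by $L_B$, where $B$ contains the modes of spin $\sigma$ in a large fixed ball around $i$. The identity

$$
\sum_l(-z)^l(L_B^{\,l})_{aa}=\frac{\det(\mathbb 1+zL_{B\setminus a})}{\det(\mathbb 1+zL_B)}
$$

expresses each $(L_B^{\,l})_{aa}$ as a polynomial in the minors $\det L_X$ with $X\subseteq B$. At half-filling only $\sigma=\uparrow$ is needed.

*Step 4: minors from patterns.* Take a ball $\Omega$ much larger than $B$, and let $O$ be the modes outside it. Write $L/X=L_O-L_{OX}L_X^{-1}L_{XO}$ for the Schur complement.

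With doping, the probability of the pattern $X$ in $\Omega$, divided by that of the empty pattern, is

$$
r_X=\det L_X\;\frac{Z(L/X)}{Z(L_O)} .
$$

The difference $L/X-L_O$ has rank at most $|X|$, and its norm tends to zero as $\Omega$ grows. By Eq. (5), $r_X\to\det L_X$.

At half-filling we regard $X$, $\Omega$ and $O$ as sets of sites. We compare the pattern with up spins on $X$ and down spins on $\Omega\setminus X$ to the all-down pattern. Put $Q=L_\downarrow^{-1}$. Block inversion gives $L_\downarrow/\Omega=(Q_O)^{-1}$ and $L_\downarrow/(\Omega\setminus X)=(Q/X)^{-1}$. With Jacobi's identity for complementary minors, the probability ratio becomes

$$
r_X=\det(L_\uparrow)_X\,\det\!\big(Q_X-Q_{XO}Q_O^{-1}Q_{OX}\big)\,
\frac{Y\big[(L_\uparrow/X)\oplus(Q/X)^{-1}\big]}{Y\big[(L_\uparrow)_O\oplus(Q_O)^{-1}\big]} .
$$

The two arguments of $Y$ differ by a matrix of rank at most $2|X|$ and vanishing norm, so the last factor tends to one. The second factor tends to $\det Q_X$.

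Since $-K_\downarrow=\Xi K_\uparrow\Xi$, we have $\det Q_X=\det(L_\uparrow)_X$, and this has modulus at least $m^{|X|}$. Hence $r_X/[\det(L_\uparrow)_X]^2\to1$. The positive root $\sqrt{r_X}$ therefore continues analytically from $\Theta$ to $\mathcal U$ and tends to $\det(L_\uparrow)_X$.

*Step 5: contraction and sampling error.* Composing Steps 4, 3 and 2 defines an analytic $F$ for which $\sup_{\mathcal U}|F(\xi)-\xi|$ is as small as we wish. Cauchy's estimate gives Eq. (14). The iteration is then a contraction with factor $\frac12$, and $|\bar\xi-\xi_*|\le2|F^{\rm ref}-F(\xi_*)|$.

For real parameters, adding a mode multiplies $\det L_S$ by a number between the extreme eigenvalues of $L$. All allowed patterns in $\Omega$ thus have probabilities bounded below independently of $V$. The function defining $F$ is consequently Lipschitz in a neighborhood of these probabilities, with a uniform constant and radius.

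By Eq. (8), the empirical frequencies have variance $O(1/N_sV)$. Chebyshev's inequality gives Eq. (15) for large $\gamma N_sV$. Otherwise the bound follows by enlarging $C$, since $\Theta$ is bounded. If $F^{\rm ref}$ is undefined, it can be assigned any value. ∎

The values $F(\xi)$ needed in the iteration are computable by Theorem 1.

## V. Square Lattice

For the half-filled square lattice, Ref. [6] finds an arc of nearly equivalent fits in the plane of $\phi$ and $T_{\rm MF}/J_{\rm MF}$. By Theorem 4, this is not an exact degeneracy of the states. Only parameters with equal $x$, $b$ and $\cos\phi$ produce the same snapshot distribution.

Away from half-filling, the fits also use the dopant correlation $C_D=\delta_{ij}-\delta_i\delta_j$ and its normalized form $\tilde g^{(2)}=\delta_{ij}/(\delta_i\delta_j)$. These obey a constraint that no choice of parameters can evade.

**Theorem 5.** *For every $L\ge0$, on any lattice and for all $i\neq j$,*

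$$
\tilde g^{(2)}_{ij}\le1-\frac1{\delta_i\delta_j}\sum_{\sigma\sigma'}\big|\langle\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma'}\rangle\big|^2 . \tag{16}
$$

The weaker bound $\tilde g^{(2)}\le1$ is an instance of negative correlation for stable measures [14]. The second term ties the depth of the correlation hole to the coherence of the dopants.

*Proof.* Let $E$ be supported on sites $i$ and $j$, with $E_{ii}=u\mathbb 1/2$, $E_{jj}=u'\mathbb 1/2$ and $E_{ji}=E_{ij}^\dagger$. Each minor is at most quadratic in $E$. The linear term is given by Eq. (9), and the quadratic term multiplies the weight of configurations in which both sites are empty. Therefore

$$
\frac{Z(L+E)}{Z(L)}=1+u\delta_i+u'\delta_j+2\operatorname{Re}\operatorname{tr}(E_{ij}^\dagger G_{ij})+\delta_{ij}\big(uu'-\|E_{ij}\|_F^2\big).
$$

Choose $E_{ij}=G_{ij}/\delta_{ij}$, $u=s-\delta_j/\delta_{ij}$ and $u'=s-\delta_i/\delta_{ij}$. The right side becomes

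$$
\delta_{ij}s^2+\big(\delta_{ij}-\delta_i\delta_j+\|G_{ij}\|_F^2\big)/\delta_{ij}.
$$

For $\operatorname{Im}s>0$ and $\epsilon>0$, Lemma 1 applied to $-\mathrm i(L+\frac12+E+\mathrm i\epsilon)$ shows that $Z(L+E+\mathrm i\epsilon)\ne0$. Letting $\epsilon\to0$, Hurwitz's theorem shows that the quadratic has no root in the upper half plane. Its constant term is therefore nonpositive, which is Eq. (16). ∎

Taking $L$ to be a large multiple of a projector extends the bound to every nonvanishing projected Slater determinant. Dopant bunching at any distance, once doublon-hole pairs are excluded, thus rules out all number-conserving RVB states at once.

## VI. Triangular Lattice

On the particle doped triangular lattice, the measured correlation $C_Z=\langle\hat S_i^z\hat S_j^z\rangle_{\rm C}$ becomes ferromagnetic [2,3], while the fits of Ref. [6] remain antiferromagnetic. We first identify an obstruction in the ansatz and then remove it.

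**Theorem 6.** *If $L\ge0$ conserves $S^z$ and $\langle\hat S^z_{\rm tot}\rangle=0$, then*

$$
\sum_{i\ne j}\langle\hat S_i^z\hat S_j^z\rangle\le0 . \tag{17}
$$

*Proof.* Let $\sigma^z$ act on the spin index of every site. It commutes with $L$, and $Z(e^{s\sigma^z}L)/Z(L)=\langle e^{2s\hat S^z_{\rm tot}}\rangle$. Two derivatives of the logarithm give

$$
4\langle(\hat S^z_{\rm tot})^2\rangle=\operatorname{Tr}(LG)+\partial_E^2\ln Z,\qquad E=\sigma^zL .
$$

The first term is $\langle\hat N\rangle$ and cancels the on-site part of the left side. The second is nonpositive by Theorem 2. ∎

The uniform spin fluctuations of these states never exceed the Curie value. This can also be read off from the real-rootedness of mixed determinants [11]. The bound constrains the sum over distances, not each distance separately.

The $t$-$J$ model violates Eq. (17) through kinetic magnetism, which is known to persist to high temperature [20]. We derive the coefficients that we need. Fix the doping $\delta\in(0,1)$, and put $n=1-\delta$, $\tau=t/T$ and $J/T=\eta\tau^2$ with $0\le\eta\le1$. As in Ref. [6], $C_{DZZ}$ is $\langle\hat D_k\hat S_i^z\hat S_j^z\rangle_{\rm C}$ on an elementary triangle, divided by $\langle\hat D_k\hat n_i\hat n_j\rangle=\delta n^2+O(\tau^2)$.

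For small $\tau$, the cluster expansion converges uniformly in $V$, with remainders summable over distance [21]. Up to order $\tau^3$, three connected terms contribute to the diagonal of $e^{-\hat{\mathcal H}_{tJ}/T}$:

- Exchange on a bond with two spins gives $\eta\tau^2(\frac14-S_i^zS_j^z)$.
- Two hops on a bond with one dopant give $\tau^2/2$.
- Three hops around a triangle with one dopant exchange its two spins. They give $\kappa\tau^3/3$ for parallel spins and zero otherwise.

We average over independent sites with probabilities $(\delta,n/2,n/2)$ for (dopant, up, down). Each bond lies in two triangles, and we find

$$
\begin{aligned}
C_Z^{tJ}(1)&=-\frac{n^2\eta\tau^2}{16}+\frac{\kappa\delta n^2\tau^3}{12}+O(\tau^4),\\
C_D^{tJ}(1)&=-\delta^2n^2\Big(1-\frac\eta4\Big)\tau^2+O(\tau^3),\\
C_{DZZ}^{tJ}&=\frac{\kappa n\tau^3}{24}+O(\tau^4).
\end{aligned} \tag{18}
$$

The spin correlations at larger distances have absolute sum $O(\tau^4)$. For particle doping with $J/T\le\delta\tau^3$, it follows that

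$$
\sum_{j\ne i}\langle\hat S_i^z\hat S_j^z\rangle_{tJ}\ge\frac{\delta n^2\tau^3}{8}+O(\tau^4)>0 . \tag{19}
$$

No choice of fluxes, hopping range or mean field temperature in Theorem 6 reproduces these spin correlations.

To go beyond this bound, we use the on-site directions on which $Z$ does not depend. For spin-independent $L>0$, define the *dressed state*

$$
\bar\rho=\mathbb E_{\mathbf B}\,\hat\rho_{L(\mathbf B)},\qquad L(\mathbf B)=L+\sum_i(\mathbf B_i\cdot\boldsymbol\sigma)\Pi_i . \tag{20}
$$

The random vectors $\mathbf B_i$ have a fixed length $B<\lambda_{\min}(L)$, so every term is a valid projected thermal state. The construction is in the spirit of fluctuating exchange fields in itinerant magnets [22]. Here the average can be done exactly, at any $T_{\rm MF}$.

**Lemma 2.** *Let $\Delta$ be a real symmetric matrix with zero diagonal, and put $u_{ij}=3\Delta_{ij}/(B^2\delta_{ij})$. Suppose that $\sum_j|u_{ij}|\le2/\pi$ for all $i$. Then there is a dressed state, symmetric under spin reversal, with the same $G$ and the same dopant distribution as $\hat\rho_L$. For distinct $i,j,k$ it obeys*

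$$
\begin{aligned}
\langle\hat S_i^z\hat S_j^z\rangle_{\bar\rho}&=\langle\hat S_i^z\hat S_j^z\rangle_L+\Delta_{ij},\\
\langle\hat D_k\hat S_i^z\hat S_j^z\rangle_{\bar\rho}&=\langle\hat D_k\hat S_i^z\hat S_j^z\rangle_L+\Delta_{ij}\,\langle\hat D_k\hat D_i\hat D_j\rangle_L/\delta_{ij}.
\end{aligned} \tag{21}
$$

*Proof.* The added blocks are traceless, so they change neither $Z$ nor its gradient $G$. The weight of a snapshot is

$$
\det L(\mathbf B)_S=\sum_{X\subseteq S}\det L_{S\setminus X}\prod_{(i,\sigma)\in X}\sigma B_i^z .
$$

The sum over the spins in $X$ vanishes unless the observable contains $\hat S^z$ on every site of $X$. In that case each such site contributes $B_i^z$ and is empty in $S\setminus X$. Dopant observables are therefore unchanged. For fields of zero mean, Eq. (21) follows with $\Delta_{ij}=\mathbb E[B_i^zB_j^z]\,\delta_{ij}$.

To realize this covariance, take centered Gaussian variables $\zeta_i$ of unit variance with covariances $\sin(\pi u_{ij}/2)$. This covariance matrix is diagonally dominant, hence positive semidefinite. Put $B_i^z=(B/\sqrt3)\operatorname{sgn}\zeta_i$, with independent copies for the other two components. The Gaussian arcsine formula gives $\mathbb E[\operatorname{sgn}\zeta_i\operatorname{sgn}\zeta_j]=u_{ij}$, as required. ∎

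The charge sector can thus be fitted first. The spin correlations are then adjusted linearly, with one parameter per distance and no further optimization.

**Theorem 7.** *For each $\delta\in(0,1)$ there is a $\tau_0>0$, independent of $V$, with the following property. For $0<\tau<\tau_0$, $\eta\in[0,1]$ and either sign of doping, a dressed state on the triangular torus reproduces exactly the $t$-$J$ values of $\delta$, $C_D(1)$, $C_{DZZ}$, and $C_Z$ at every distance.*

*Proof.* Take $K=\nu+xA$, where $A$ has phase $\Phi/3$ along three nearest-neighbor vectors that sum to zero. Every triangle then has flux $\pm\Phi$. Translations and threefold rotations preserve $L$, and inversion transposes it. All bonds, and all triangles, are therefore equivalent in snapshots.

In the expansion of $\det L_S/\prod_{a\in S}L_{aa}$, a bond with two equal spins contributes $-x^2+O(x^3)$. A triangle with three equal spins contributes $2x^3\cos\Phi+O(x^4)$. All other terms are $O(x^4)$. With $\delta_0=1-n_0=(1+2e^\nu)^{-1}$, the doping is $\delta_0+O(x^2)$, and

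$$
C_D(1)=-\tfrac12\delta_0^2n_0^2x^2+O(x^3),\qquad C_{DZZ}=-\tfrac18n_0x^3\cos\Phi+O(x^4). \tag{22}
$$

The spin correlations between distinct sites have absolute sum $O(x^2)$ per site. By Theorem 1, these estimates are uniform in $V$.

Set $x=y\tau$, and let $(\nu,y,\Phi)$ range over a compact set. Choose $B=e^\nu/2$, and let $\Delta$ be the difference between the $t$-$J$ and trial spin correlations. Then $\sum_j|\Delta_{ij}|=O(\tau^2)$, while $\delta_{ij}\to\delta_0^2$ and $\lambda_{\min}(L)\to e^\nu$. For small $\tau$, Lemma 2 applies and matches $C_Z$ at every distance.

The dressing leaves the doping and $C_D$ unchanged. By Eq. (21), it changes the connected three-point function by

$$
\Delta_{ij}\,\langle(\hat D_k-\delta_k)\hat D_i\hat D_j\rangle_L/\delta_{ij}=O(\tau^4).
$$

Three conditions remain, on the doping, on $C_D(1)/\tau^2$ and on $C_{DZZ}/\tau^3$. They are continuous in $(\nu,y,\Phi)$. By Eqs. (18) and (22), they converge uniformly as $\tau\to0$ to a system equivalent to

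$$
\delta_0=\delta,\qquad y^2=2-\frac\eta2,\qquad \cos\Phi=-\frac{\kappa}{3y^3}. \tag{23}
$$

Since $y^2\ge3/2$, this system has a solution with $y>0$ and $\sin\Phi\ne0$. Its Jacobian is triangular and nonsingular, uniformly for $\eta\in[0,1]$. By Brouwer's fixed point theorem, a solution persists under sufficiently small continuous perturbations. ∎

The triangular lattice objective functions of Ref. [6] involve only $C_Z(1)$, $C_Z(\sqrt3)$ and $C_{DZZ}$. For $t$-$J$ reference data in this temperature range, the dressed state makes them vanish. This includes the regime of Eq. (19), where no undressed state of Theorem 6 matches the spin correlations at all distances.

## VII. Summary and Outlook

We have shown that fitting a doped projected thermal state to one-body correlations is a strongly convex problem, with a unique solution and a convergence rate independent of system size. For staggered flux states, snapshots alone determine the parameters with error $O[(N_sV)^{-1/2}]$. Projected states obey exact bounds on dopant bunching and on uniform spin fluctuations. A solvable dressing lifts the second bound and captures kinetic ferromagnetism.

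These results have limits:

- The convex scheme needs one-body correlations, which the datasets analyzed in Ref. [6] do not contain. For data outside the ansatz, its optimum need not coincide with that of a least-squares fit to spin correlations.
- Our constants deteriorate as $T_{\rm MF}\to0$, and those of Theorem 3 also as the doping vanishes.
- Theorem 4 relies on patterns that may be very rare, so it establishes scaling rather than a practical number of snapshots. It does not cover ground states or the half-filled triangular lattice.
- Theorem 7 is proved only for $T\gg t$, whereas the experiments have $T/t\approx0.3$–$0.4$. We have not fitted experimental data.

A natural next step is to apply Eq. (21), which holds at any temperature, to the data of Refs. [2,3], and to test Eqs. (16) and (17) on them directly. Extensions to paired mean field states and to virtual doublon-hole pairs remain open.
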